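\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Liouville theorems with measurable coefficients]{Sharp Liouville theorems and a global Harnack inequality for Ornstein--Uhlenbeck operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B53; 35H10; 35J70; 35K70; 35R05}
\keywords{Liouville theorems, Harnack inequalities, Ornstein--Uhlenbeck operators, measurable coefficients}

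\begin{document}

\begin{abstract}
We determine all hypoelliptic Ornstein--Uhlenbeck operators $\tr(Q\nabla^2)+\ip{Bx,\nabla}$ for which the one-side Liouville theorem holds when $Q$ is replaced by an arbitrary measurable matrix field comparable to $Q$. Either the spectrum of $B$ is imaginary, or it lies in the open left half-plane except possibly for a simple eigenvalue at zero. For every other drift, non-constant positive solutions exist for smooth coefficients arbitrarily close to $Q$. If no eigenvalue has positive real part, such solutions must have Gaussian growth. In particular, the theorem of Priola and Zabczyk on bounded solutions extends to measurable coefficients. The main tool is a global Harnack inequality for the corresponding Kolmogorov operators, whose constant depends only on the dimension and on the ellipticity ratio.
\end{abstract}

\maketitle

\section{Introduction and main results}

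The purpose of this paper is to decide for which real $N\times N$ matrices $B$ a one-side Liouville theorem holds for the operator
\[
\LL_0:=\tr(A(x)\nabla^2)+\ip{Bx,\nabla}\qquad\text{in }\R^N,
\]
when nothing is known about the symmetric matrix $A(x)$ except its size:
\begin{equation}\label{adm}
\Lambda^{-1}Q\le A\le\Lambda Q .
\end{equation}
Here $\Lambda>1$, and $Q\ge0$ is a constant, possibly singular, matrix. Matrices satisfying \eqref{adm} are called \emph{admissible}. We put $E(t):=\exp(-tB)$ and always assume the Kalman condition
\begin{equation}\tag{H}\label{H}
C(t):=\int_0^tE(\tau)QE(\tau)^T\,d\tau>0\qquad\text{for every }t>0 .
\end{equation}
No regularity of $A$ is required. Our notion of solution, given in Section \ref{sol}, includes all classical solutions for all admissible $A$, and also viscosity solutions.

We denote by $\mathsf s(B)$ the maximum of $\operatorname{Re}\lambda$, and by $\omega=\omega(B)$ the maximum of $|\operatorname{Re}\lambda|$, over the eigenvalues $\lambda$ of $B$. We denote by $n(B)$ the number of eigenvalues on the imaginary axis, counted with algebraic multiplicity. Our main result is the following.

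\begin{theorem}\label{main}
For every $\Lambda>1$ the following statements are equivalent:
\begin{itemize}
\item[$(i)$] every solution to $\LL_0v=0$ in $\R^N$ which is bounded below is constant, whatever the admissible $A$;
\item[$(ii)$] the same holds for smooth admissible $A$ and smooth $v$;
\item[$(iii)$] either $\omega(B)=0$, or $\mathsf s(B)\le0$ and $n(B)\le1$.
\end{itemize}
\end{theorem}

Let us compare this with the case $A\equiv Q$, for which Priola and Zabczyk \cite[Theorem 3.1]{PZ} proved:

\smallskip\noindent
\emph{Under \eqref{H}, all bounded solutions to $\tr(Q\nabla^2v)+\ip{Bx,\nabla v}=0$ in $\R^N$ are constant if and only if $\mathsf s(B)\le0$.}
\smallskip

\noindent They asked whether $\mathsf s(B)\le0$ also gives the one-side theorem. Kogoj, Lanconelli and Priola \cite{KLP} obtained it when $Q=I$ and $E(t)$ is bounded on $\R$, and also when the associated process is recurrent. Kogoj, Lanconelli and Tralli \cite{KLT} obtained it whenever $\omega(B)=0$. Priola \cite{P} obtained it for $Q>0$, $\mathsf s(B)\le0$ and solutions of at most exponential growth. All these results concern constant coefficients, for which the fundamental solution is an explicit Gaussian.

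Theorem \ref{main} shows that for an imaginary spectrum only the bounds \eqref{adm} matter. It also shows that, for variable coefficients, the question of Priola and Zabczyk has a \emph{negative} answer, however close $A$ is to $Q$. For instance, if $N=3$ and $Q=I$, statement $(i)$ is true for $B=0$, for $B=\diag(0,-1,-1)$ and for $B=-I$, and it is false for $B=\diag(0,0,-1)$.

The condition $\mathsf s(B)\le0$ becomes the right one again below a Gaussian rate of growth.

\begin{theorem}\label{gauss}
Let $\mathsf s(B)\le0$. There exists $\eps_0=\eps_0(Q,B,\Lambda)>0$ such that every solution to $\LL_0v=0$ in $\R^N$ with
\[
\inf_{\R^N}v>-\infty\quad\text{and}\quad\sup_{\R^N}e^{-\eps_0|x|^2}v(x)<\infty
\]
is constant. In particular, bounded solutions are constant.
\end{theorem}

The order of growth is optimal, since by Theorem \ref{harnack} below the non-constant positive solutions given by Theorem \ref{main} are $O(e^{M|x|^2})$ for some $M$.

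The case $\omega(B)=0$ of Theorem \ref{main} comes from a result on the Kolmogorov operator
\[
\LL:=\tr(A(x,t)\nabla^2)+\ip{Bx,\nabla}-\partial_t ,
\]
where the admissible matrix $A$ may now depend on time.

\begin{theorem}\label{ancient}
Let $\omega(B)=0$ and let $u$ be a solution to $\LL u=0$ in $\R^N\times(-\infty,T)$ which is bounded below. Then
\[
\lim_{t\to-\infty}u(x,t)=\inf u\qquad\text{for every }x\in\R^N .
\]
\end{theorem}

Applied to $u(x,t)=v(x)$, this gives $v\equiv\inf v$. Theorem \ref{ancient} follows from a global Harnack inequality, which is valid for every drift. For $z_0=(x_0,t_0)$ and $z=(x,t)$ with $t<t_0$, set
\[
d(z_0,z):=\big|C(t_0-t)^{-1/2}\big(x_0-E(t_0-t)x\big)\big| .
\]

\begin{theorem}\label{harnack}
There exists a constant $K$, depending only on $N$ and $\Lambda$, such that every non-negative solution to $\LL u=0$ in $\R^N\times(-\infty,T)$ satisfies
\[
u(z)\le u(z_0)\exp\Big(K\big(1+\omega(B)(t_0-t)+d(z_0,z)^2\big)\Big),\qquad t<t_0<T .
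\]
\end{theorem}

Under the hypotheses of \cite{KLP}, $d(z_0,\cdot)$ is bounded on the paraboloids considered there, so Theorem \ref{harnack} contains \cite[Theorem 1.4]{KLP}. The passage to Theorem \ref{ancient} follows that paper.

\begin{proof}[Proof of Theorem \ref{ancient}]
We may assume $\inf u=0$. For fixed $z_0$ and $x$ we have $d(z_0,(x,t))\to0$ as $t\to-\infty$; see \cite[Corollary 3.2]{KLT}, or \eqref{norms} and \eqref{CS} below. Hence $\limsup_{t\to-\infty}u(x,t)\le e^Ku(z_0)$. Now take the infimum over $z_0$.
\end{proof}

We end the introduction with a remark on the methods.

\begin{remark}
For $B=0$, Theorem \ref{harnack} is due to Krylov and Safonov \cite{KS}, whose general scheme we follow. For degenerate Kolmogorov operators, Abedin and Tralli \cite{AT} proved Harnack inequalities under a Cordes--Landis or a continuity condition. For the kinetic operator with measurable coefficients, the Harnack inequality was recently proved by Hao and Zhang \cite{HZ}, and Aleksandrov estimates were obtained in \cite{LMM,LMMNSZ}. The kinetic class is invariant under dilations, so its local theory already yields a Liouville theorem, and we claim no novelty in that case.

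For a general drift there are no dilations: passing to the time scale $r$ multiplies the eigenvalues of $B$ by $r$. We therefore need estimates which do not see the size of $B$, and we prove them from the beginning in Sections \ref{prel}--\ref{large}. They take the form of smooth barriers. This lets us add a penalty in the stable variables (Section \ref{growth}) and so reach the mixed spectra of Theorem \ref{gauss}. The counterexamples of Section \ref{last} recall the instability of the Liouville property under quasi-isometries found by Lyons \cite{Ly}. Their coefficients are not constant, so they do not bear on the original question for $A\equiv Q$.
\end{remark}

\section{Some preliminaries}\label{prel}

The letters $K,c,\kappa$ denote positive constants depending only on $N$ and $\Lambda$, which may change from line to line. We write $\ip x=(1+|x|^2)^{1/2}$.

\subsection{}\label{sol}
Let $\sigma=Q^{1/2}$. The admissible matrices are the matrices $\sigma a\sigma^T$ with $a$ in the compact convex set $\mathcal A=\{a=a^T:\Lambda^{-1}I\le a\le\Lambda I\}$. Put
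\[
\LL_a=\tr(\sigma a\sigma^T\nabla^2)+\ip{Bx,\nabla}-\partial_t,\qquad
\LL^+\psi=\max_{a\in\mathcal A}\LL_a\psi,\qquad \LL^-\psi=\min_{a\in\mathcal A}\LL_a\psi .
\]
The operator $\LL^+$ is subadditive, and $\LL^-\psi=-\LL^+(-\psi)$ is superadditive.

We call a continuous function $u$ a \emph{solution} if the following holds for every $C^2$ function $\psi$. If $u-\psi$ has at $z_0$ a local minimum relative to $\{t\le t_0\}$, then $\LL^-\psi(z_0)\le0$; if it has such a local maximum, then $\LL^+\psi(z_0)\ge0$. A function $v(x)$ is a solution if it is one as a function of $(x,t)$. Classical solutions to $\LL u=0$ or $\LL_0v=0$ clearly qualify.

The operators $\LL_a$, the class of solutions and Lebesgue measure are invariant under the left translations of the group law
\[
(x,t)\circ(y,\tau)=(y+E(\tau)x,\,t+\tau),
\]
see \cite{LP}. The inverse of $(x,t)$ is $(-E(-t)x,-t)$.

\subsection{}
In place of $C(s)$ we shall use a discounted Gramian, familiar in control theory \cite{ZDL}. For $s>0$ with $s\omega\le1/4$, let
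\[
S(s):=\int_0^\infty e^{-\tau/s}E(\tau)QE(\tau)^T\,d\tau>0,\qquad |x|_s^2:=\ip{S(s)^{-1}x,x}.
\]

\begin{lemma}
There is $K_0=K_0(N)\ge1$ such that, for $0<r\le s$, $s\omega\le1/4$, $S=S(s)$ and $q=|x|_s^2$,
\begin{gather}
BS+SB^T=Q-\frac Ss,\qquad Q\le\frac{2N}sS,\qquad \frac{S}{2Ns}\le S'(s)\le\frac{K_0}sS,\label{lyap}\\
\tr(Q\nabla^2q)\le\frac{4N}s,\qquad \ip{Q\nabla q,\nabla q}\le\frac{8N}sq,\qquad|\ip{Bx,\nabla q}|\le\frac{2N}sq,\label{quad}\\
(r/s)^{K_0/2}|x|_r\le|x|_s\le(r/s)^{1/(4N)}|x|_r,\qquad|E(\tau)x|_s\le e^{N|\tau|/s}|x|_s,\label{norms}\\
cS(s)\le C(s)\le eS(s).\label{CS}
\end{gather}
\end{lemma}

\begin{proof}
The identity in \eqref{lyap} follows by integrating the $\tau$-derivative of the integrand of $S$. It gives $\tr(S^{-1}Q)=N/s+2\tr B\le2N/s$. Hence $Q\le2NS/s$, and \eqref{quad} follows.

All the statements are invariant under linear changes of variables, so we may assume $S=I$ at the given $s$. Let $D=B+I/(2s)$. Then $D+D^T=Q$, $\tr Q\le2N/s$, and the eigenvalues of $D$ have real part at least $1/(4s)$. The part of the integral defining $S$ which lies over $(\tau,\infty)$ equals $e^{-\tau D}e^{-\tau D^T}$. By Fubini's theorem,
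\[
S'(s)=s^{-2}\int_0^\infty e^{-\tau D}e^{-\tau D^T}d\tau .
\]
The lower bound for $S'$ follows from $|e^{-\tau D^T}\xi|^2\ge e^{-2N\tau/s}|\xi|^2$.

For the upper bound we argue as in \cite{VL}. In a suitable unitary basis, $D$ is the sum of a diagonal matrix and a strictly upper triangular one. The latter is also the strictly upper triangular part of $D+D^*=Q$, so its norm is at most $\tr Q$. The Duhamel expansion around the diagonal part has at most $N$ non-zero terms, whence
\[
\|e^{-\tau D}\|\le e^{-\tau/(4s)}\sum_{j<N}\frac{(2N\tau/s)^j}{j!}.
\]
This completes the proof of \eqref{lyap}. Integrating the bounds for $S'$ and the last bound in \eqref{quad}, we get \eqref{norms}.

Finally, $\|e^{-\tau D}\|^2\le1/2$ for $\tau=Ks$, so that $S(s)\le C(Ks)+S(s)/2$. Using this at the scale $s/K$, together with \eqref{norms}, we get the first inequality in \eqref{CS}. The second is obvious.
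\end{proof}

\subsection{}\label{scal}
The substitution $(x,t)\mapsto(S(r)^{1/2}x,rt)$, followed by multiplication of the operator by $r$, turns $(Q,B)$ into another pair satisfying \eqref{H}. It preserves $\Lambda$, replaces $\omega$ by $r\omega$, and replaces $|\cdot|_{rs}$ by $|\cdot|_s$. Thus a statement at a scale $r$ with $r\omega\le1/100$ reduces to the case
\begin{equation}\label{normal}
r=1,\qquad S(1)=I,\qquad\omega\le1/100 .
\end{equation}

We shall work with the cylinders
\[
Z_r:=\{(x,t):|x|_r<1,\ 2r<t<3r\}.
\]
Let $r\omega\le1/100$. By \eqref{norms} there is $R_0=R_0(N)\ge1$ with the following \emph{engulfing property}: every product of at most three factors, each of which belongs to $\overline Z_\rho$ or to $(\overline Z_\rho)^{-1}$ for some $\rho\le4r$, lies in
\[
W_r:=\{|x|_r\le R_0,\ |t|\le36r\}.
\]
Clearly $|W_r|\le K|Z_r|$. Moreover, under \eqref{normal}, we have $|Z_\rho|\ge\rho^K|Z_1|$ for $\rho\le1$, and the space component $x$ of $(x_0,t_0)\circ\dots\circ(x_j,t_j)$ satisfies
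\begin{equation}\label{prod}
|x|_1\le e^{N(|t_1|+\dots+|t_j|)}\big(|x_0|_1+\dots+|x_j|_1\big).
\end{equation}

\section{A barrier for small sets}

The aim of this section is an estimate of Aleksandrov type with constants independent of $Q$ and $B$. We obtain it by duality from the higher integrability of solutions to the adjoint equation; compare \cite{FS}. The proof pairs a heat flow with a convex function, in the spirit of the Bellman function method \cite{V}.

\begin{lemma}\label{adj}
Assume \eqref{normal}. Let $\pi$ be a compactly supported positive measure on $\R^{N+1}\times\mathcal A$, of mass at most $1$, such that
\begin{equation}\label{tv}
\Big|\int\LL_a\phi(z)\,d\pi(z,a)\Big|\le\|\phi\|_\infty\qquad\forall\,\phi\in C_c^\infty(\R^{N+1}).
\end{equation}
Then its marginal $\mu$ on $\R^{N+1}$ satisfies $\|\mu\|_{L^p}\le K$, for some $p=p(N,\Lambda)>1$.
\end{lemma}

\begin{proof}
The functional in \eqref{tv} is a compactly supported signed measure $\nu$ with $\|\nu\|\le1$. Let $\epsilon=1/(2\Lambda)$, let $\chi\ge0$ be a compactly supported mollifier in $t$, and for $0<s\le1$ let $g_s$ be the centred Gaussian density with covariance $2\epsilon S(s)$. Define $m$ and $\bar a$ by
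\[
\big(m,\,m\bar a\big)(x,t)=\int(1,a)\,g_s(x-x')\chi(t-t')\,d\pi(x',t',a).
\]
We disregard the times at which $m(\cdot,t)\equiv0$. At the other times $m>0$ and $\bar a\in\mathcal A$. The function $m$ has Gaussian decay, and the $x$-derivatives of $\log m$ and $\bar a$ grow at most polynomially, uniformly in $t$ and locally uniformly in $s$. This justifies the integrations by parts below. Testing \eqref{tv} with a primitive of $\chi(t-\cdot)$, cut off away from the support of $\mu$, gives $\int m(x,t)\,dx\le1$. Hence $m\le\sup g_s\le Ks^{-\kappa}$, by \eqref{norms}.

Write $X=(X_1,\dots,X_N)=\sigma^T\nabla$ and sum over repeated indices. Since $xg_s=-2\epsilon S\nabla g_s$, the convolution of $Bx\,\mu$ with $g_s\chi$ is $Bx\,m+2\epsilon BS\nabla m$. So the identity in \eqref{lyap} gives
\[
X_iX_j\big((\bar a_{ij}-\epsilon\delta_{ij})m\big)+\frac\epsilon s\tr(S\nabla^2m)-\dive(Bx\,m)+\partial_tm=\nu*(g_s\chi).
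\]
Let $1<p\le4/3$ with $\kappa(p-1)\le1/2$; the constants below do not depend on $p$. We multiply by $m^{p-1}$ and integrate over $\R^{N+1}$. With $H(s)=\int m^p$ we find
\begin{multline*}
(p-1)\int m^{p-2}\Big(\ip{(\bar a-\epsilon I)Xm,Xm}+\frac\epsilon s\ip{S\nabla m,\nabla m}\Big)\\
\le-(p-1)\int m^{p-1}X_im\,X_j\bar a_{ij}+(p-1)|\tr B|\,H+Ks^{-1/2}.
\end{multline*}
Here $\bar a-\epsilon I\ge\epsilon I$ and $|\tr B|\le N$. Both $m$ and $m\bar a$ solve $\partial_sf=\epsilon\tr(S'\nabla^2f)$. In particular
\[
-H'=\epsilon p(p-1)\int m^{p-2}\ip{S'\nabla m,\nabla m}\ge0 .
\]
By Young's inequality and $S'\le K_0S/s$ we obtain
\begin{equation}\label{Hprime}
-H'\le K(p-1)\Big(\int m^p|X\bar a|^2+H\Big)+Ks^{-1/2}.
\end{equation}

To control the integral on the right, let $V(s)=\int m^p|\bar a|^2$, so that $0\le V\le N\Lambda^2H$. If $f=\alpha m$, the Hessian of the function $(m,f)\mapsto m^{p-2}f^2$ is the quadratic form
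\[
m^{p-2}\big(p(p-1)\alpha^2\,dm^2+4(p-1)\alpha m\,dm\,d\alpha+2m^2d\alpha^2\big).
\]
It is at least $(2-4(p-1)/p)\,m^pd\alpha^2\ge m^pd\alpha^2$. We apply this to each entry $\alpha=\bar a_{ij}$. Since $S'\ge cQ$ by \eqref{lyap},
\[
-V'\ge\epsilon\int m^p\ip{S'\nabla\bar a_{ij},\nabla\bar a_{ij}}\ge c\int m^p|X\bar a|^2 .
\]
Insert this into \eqref{Hprime} and integrate from $s$ to $1$. As $H$ is non-increasing and $H(1)\le K$, the result is $H(s)\le K+K(p-1)H(s)$. For $p$ close to $1$ we conclude that $H(s)\le K$. Now let $s\to0$ and let $\chi$ tend to the Dirac mass.
\end{proof}

\begin{proposition}\label{upper}
For every $\eps>0$ there is $\eta=\eta(\eps,N,\Lambda)>0$ with the following property. Let $r\omega\le1/100$ and let $F,\mathcal D\subset\R^{N+1}$ be compact, with $|F|\le\eta|Z_r|$. Then there is a smooth $\phi$ such that
\[
0\le\phi\le\eps\ \text{ in }\{0\le t\le20r\},\qquad \LL^+\phi\le-r^{-1}\one_F\ \text{ in }\mathcal D .
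\]
\end{proposition}

\begin{proof}
Assume \eqref{normal} and put $\theta=\eps/22$. Choose $f\in C_c(\R^{N+1})$ with $\one_F\le f\le1$ and $\int f\le2\eta|Z_1|$. Consider the convex set of the functions $\LL_a\psi(z)+f(z)$ on $\mathcal D\times\mathcal A$, where $\psi\in C_c^\infty$ and $\|\psi\|_\infty\le\theta$. If one of them is everywhere less than $\theta$, then $\phi=\psi+\theta(1+t)$ has the required properties.

Otherwise, the Hahn--Banach theorem gives a probability measure $\pi$ on $\mathcal D\times\mathcal A$ with $\int(\LL_a\psi+f)\,d\pi\ge\theta$ for all such $\psi$. Then $J:=\int f\,d\pi\ge\theta$ and $|\int\LL_a\psi\,d\pi|\le J$. Lemma \ref{adj} applies to $(\theta/J)\pi$ and yields
\[
\theta\le K\|f\|_{L^{p/(p-1)}}\le K\eta^{1-1/p}.
\]
This is false for small $\eta$.
\end{proof}

\section{A barrier for sets of positive density}\label{large}

In this section we prove the following counterpart of Proposition \ref{upper}.

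\begin{proposition}\label{lower}
Let $r\omega\le1/100$, and let $O\subset Z_r$ be open, with $|O|\ge\eta|Z_r|>0$. There is a compactly supported $\varphi\in C^2(\{t\le12r\})$, vanishing for $t\le2r$, such that
\[
0\le\varphi\le1,\qquad\LL^-\varphi\ge-r^{-1}\one_O,\qquad\varphi\ge c\eta^\kappa\ \text{ in }Z_{4r}.
\]
\end{proposition}

We assume \eqref{normal} throughout the section, and start from an explicit barrier.

\begin{lemma}\label{bump}
For every $R\ge1$ there are $c_R,\kappa_R>0$, depending only on $N,\Lambda,R$, with the following property. For $0<\rho\le1$ there exist a compact set $F\subset Z_\rho$ and a function $\varphi\in C^2(\{t\le20\})$, with compact support in $\{0<t\le20\}$, such that
\[
0\le\varphi\le1,\qquad\LL^-\varphi\ge-\one_F,\qquad\varphi\ge c_R\rho^{\kappa_R}\ \text{ in }\{|x|_1\le R,\ 3\le t\le20\}.
\]
\end{lemma}

\begin{proof}
Let $\theta=1/(2K_0)$. Choose $L$ with $L^2\ge16N\Lambda$, and so large that $|x|_1\le R$ implies $|x|_\theta\le L/2$. For $0<t\le20$ put
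\[
s=\theta t,\qquad q=L^{-2}|x|_s^2,\qquad\xi=\tfrac12\nabla q,\qquad h=(1-q)_+,\qquad\psi=t^{-\beta}h^3 .
\]
By \eqref{lyap},
\[
\ip{Bx,\nabla q}-\partial_tq=L^2\ip{(Q-S/s+\theta S')\xi,\xi}\le L^2\ip{Q\xi,\xi}-\frac q{2s}.
\]
Together with \eqref{quad}, this gives
\[
t^\beta\LL^-\psi\ge h\ip{Q\xi,\xi}\Big(\frac{24}\Lambda-3L^2h\Big)+\frac{3h^2}s\Big(\frac q2-\frac14\Big)+\frac{\beta\theta h^3}s .
\]
Let $h_0=8/(\Lambda L^2)\le1/2$. Where $h\le h_0$, all three terms are non-negative. Where $h>h_0$, the sum of the first two is at least $-K/s$, because $L^2\ip{Q\xi,\xi}\le2Nq/s$. So $\LL^-\psi\ge0$ for a large $\beta=\beta(N,\Lambda,R)$.

Fix $\tau>0$ with $(2\tau)^{1/(4N)}L\le1/2$, and a smooth non-decreasing $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\[
\varphi(x,t)=c'\rho^{\beta+1}\chi\Big(\frac{t-2\rho}{\tau\rho}\Big)\psi(x,t-2\rho).
\]
By \eqref{norms}, the term of $\LL^-\varphi$ containing $\chi'$ is supported in
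\[
F=\{|x|_\rho\le1/2,\ \tau\rho\le t-2\rho\le2\tau\rho\}.
\]
This term and $\varphi$ are bounded by $1$ for a small $c'=c'(N,\Lambda,R)$. If $t\ge3$ and $|x|_1\le R$, then $\chi=1$ and $h\ge3/4$ in the formula for $\varphi$, which gives the lower bound.
\end{proof}

For sets $O,P\subset\R^{N+1}$ we write $O\xrightarrow{M}P$ if, for every compact $P'\subset P$, there are a compact $O'\subset O$ and a non-negative $\Theta\in C^2_c(\R^{N+1})$ with
\[
\LL^-\Theta\ge\one_{P'}-M\one_{O'} .
\]
This relation is invariant under left translations and under the scaling of Section \ref{scal}. By superadditivity, $O\xrightarrow{M}P$ and $P\xrightarrow{M'}P_1$ imply $O\xrightarrow{MM'}P_1$. Put $\widehat Z_r=W_r\cap\{4r\le t\le16r\}$.

\begin{lemma}\label{dense}
There is $\delta=\delta(N,\Lambda)\in(0,1/4)$ such that, if $r\le1$, $O$ is open and $|(z\circ Z_r)\setminus O|\le2\delta|Z_r|$, then $O\xrightarrow{K}z\circ\widehat Z_r$.
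\end{lemma}

\begin{proof}
We may take $z=0$ and $r=1$. Let $\varphi$ be given by Lemma \ref{bump} with $R=R_0$ and $\rho=1$, so that $\varphi\ge c_0:=c_{R_0}$ on $\widehat Z_1$. Choose a compact $O'\subset O$ such that $F=\overline Z_1\setminus\operatorname{int}O'$ has measure at most $3\delta|Z_1|$. For small $\delta$, Proposition \ref{upper} applies to $F$ with $\eps=c_0/2$ and $\mathcal D=\operatorname{supp}\varphi$. The function $g=\varphi-\phi$ then satisfies $\LL^-g\ge-\one_{O'}$ in $\mathcal D$, and $g\ge c_0/2$ in $\widehat Z_1$.

Let $\Theta=(17-t)_+^3g_+^3$ for $0\le t\le20$, and $\Theta=0$ elsewhere. This is a $C^2$ function supported in $\mathcal D$, and by convexity
\[
\LL^-\Theta\ge3(17-t)_+^2g_+^3-3(17-t)_+^3g_+^2\one_{O'}\ge c\one_{\widehat Z_1}-K\one_{O'} .\qedhere
\]
\end{proof}

\begin{lemma}\label{ink}
Let $O$ be bounded and open, and let $0<\rho\le1$. There is an open set $\widetilde O$, with $O\subset\widetilde O\subset O\circ W_\rho$ and $O\xrightarrow{K}\widetilde O$, which either contains a cylinder $z\circ Z_\rho$ or satisfies $|\widetilde O|\ge(1+c)|O|$.
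\end{lemma}

\begin{proof}
Call $(z,r)$ \emph{full} if $r\le\rho$ and $|(z\circ Z_r)\setminus O|\le\delta|Z_r|$. Let $\widetilde O$ be the union of the sets $z\circ Z_{4r}$ over the full pairs. If $\zeta\in O$, the pair $(\zeta\circ(0,-10r),r)$ is full for small $r$, so $\zeta\in\widetilde O$. The engulfing property gives $\widetilde O\subset O\circ W_\rho$.

Suppose that $\widetilde O$ contains no cylinder $z\circ Z_\rho$. If $z\in\widetilde O$, then $z\circ Z_r\subset\widetilde O$ for small $r$. So there is $r=r(z)\le\rho/4$ with $z\circ Z_r\subset\widetilde O$ and $z\circ Z_{4r}\not\subset\widetilde O$. The pair $(z,r)$ is not full, and therefore
\[
|(z\circ Z_r)\cap(\widetilde O\setminus O)|>\delta|Z_r| .
\]
Vitali's selection gives disjoint cylinders $z_i\circ Z_{r_i}$ of this family such that each $z\circ Z_{r(z)}$ meets one of them with $r_i\ge r(z)/2$. Then $z\in z_i\circ W_{r_i}$. Hence $|\widetilde O|\le K\sum|Z_{r_i}|\le K|\widetilde O\setminus O|$, which proves the alternative.

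It remains to show that $O\xrightarrow{K}\widetilde O$. We use a device from the theory of one-sided weights \cite{FMO}. Cover a compact set $P'\subset\widetilde O$ by finitely many sets $z\circ Z_{4r}$ with $(z,r)$ full. Select greedily a disjoint subfamily $z_i\circ Z_{4r_i}$, with $r_1\ge r_2\ge\dots$. By engulfing, the sets $z_i\circ\widehat Z_{r_i}$ cover $P'$.

Let $P_i=z_i\circ Z_{r_i}$ and $f_i=\sum_{j\ge i}\one_{\overline P_j}$. If $j\ge i$ and $\overline P_j$ meets $P_i$, then $z_j\circ Z_{4r_j}\subset z_i\circ W_{r_i}$. By disjointness, $\int_{P_i}f_i\le|W_{r_i}|\le K_1|P_i|$ with $K_1=K_1(N)$. So the open sets
\[
O_i=O\cap P_i\cap\{f_i<K_1/\delta\}
\]
satisfy $|P_i\setminus O_i|\le2\delta|P_i|$. Moreover $\sum\one_{O_i}\le K_1/\delta$, as one sees by considering the first $O_i$ which contains a given point. Now apply Lemma \ref{dense} to each $O_i$ and add the resulting functions.
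\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $U=\{|x|_1<3,\ 1<t<4\}$. With $c$ as in Lemma \ref{ink}, choose an integer $1\le l\le K\log(2/\eta)$ such that $(1+c)^l\eta|Z_1|>|U|$. Put $\rho=(c_1/l)^{4N}$, $O_0=O$ and $O_{j+1}=\widetilde{O_j}$. If $c_1=c_1(N)$ is small, \eqref{norms} and \eqref{prod} show that $O_l\subset U$. So the measure cannot grow by the factor $1+c$ at every step, and $O_l$ contains a cylinder $z\circ Z_\rho$. Moreover $O\xrightarrow{K^l}O_l$.

Since $z\circ Z_\rho\subset U$, we have $z^{-1}\circ Z_4\subset\{|x|_1\le R,\ 3\le t\le20\}$ with $R=R(N)$. Let $\varphi_\rho$ and $F$ be given by Lemma \ref{bump}, and take $\Theta\ge0$ with $\LL^-\Theta\ge\one_{z\circ F}-K^l\one_O$. Then
\[
\varphi=K^{-l}\big(\Theta+\varphi_\rho(z^{-1}\circ\cdot)\big)
\]
satisfies $\LL^-\varphi\ge-\one_O$, and $\varphi\ge K^{-l}c_R\rho^{\kappa_R}\ge c\eta^\kappa$ in $Z_4$.

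Finally, $\partial_t\varphi\le\one_{(2,3)}(t)$ at every maximum point of $\varphi(\cdot,t)$. So the Lipschitz function $\max_x\varphi(x,t)$, which vanishes near $-\infty$, has derivative at most $\one_{(2,3)}$ almost everywhere. Hence $\varphi=0$ for $t\le2$, and $\varphi\le1$.
\end{proof}

\section{Two growth lemmas}\label{growth}

We now apply the barriers in the presence of additional, stable, variables. Let $x=(y,w)\in\R^n\times\R^k$ and $B=\diag(B_0,B_1)$. Let $Q_0,Q_1$ be the diagonal blocks of $Q$; its other blocks need not vanish. We allow $k=0$, in which case $y=x$ and $w$ is absent. If $k\ge1$, we assume
\begin{equation}\label{stable}
2\ip{B_1w,w}\le-|w|^2,\qquad2\Lambda\tr Q_1\le1 .
\end{equation}
In both cases $\LL^+|w|^2\le1-|w|^2$, so that
\begin{equation}\label{pen}
\Pi:=\frac{|w|^2+2t}r\qquad\text{satisfies}\qquad\LL^+\Pi\le-\frac{1+|w|^2}r .
\end{equation}

The pair $(Q_0,B_0)$ satisfies \eqref{H}, and the upper left block of an admissible matrix is admissible for $Q_0$. So the barriers of Propositions \ref{upper} and \ref{lower} for $(Q_0,B_0)$ keep their properties as functions of $(y,w,t)$. In this setting, $|y|_r$ and $Z_r\subset\R^{n+1}$ refer to $(Q_0,B_0)$. In the next two lemmas we assume $n\ge1$ and $r\omega(B_0)\le1/100$.

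\begin{lemma}\label{gl}
There are $c,\kappa$ such that the following holds for $0<\eta\le1$ and $\gamma=c\eta^\kappa$. Let $u\ge0$ be a solution in $\{t<T\}$, $T>8r$, and let $O\subset Z_r$ be open, with $|O|\ge\eta|Z_r|$. If $u\ge\ell>0$ whenever $(y,t)\in O$ and $|w|^2\le1/\gamma$, then
\[
u\ge\gamma\ell\qquad\text{whenever }(y,t)\in Z_{4r},\ |w|^2\le r,\ t<T .
\]
\end{lemma}

\begin{proof}
Take $\varphi$ from Proposition \ref{lower}, with the lower bound written as $\varphi\ge26\gamma$ in $Z_{4r}$. Let $\Psi=\varphi-\gamma\Pi$, and let $t_0<\min\{T,12r\}$. In the strip $0\le t\le t_0$, the set $\{\Psi>0\}$ is bounded and lies in $\{t>2r\}$.

If $u-\ell\Psi$ took a negative value in the strip, it would attain a negative minimum in this set. At that point $u<\ell$, so $(y,t)\notin O$ or $|w|^2>1/\gamma$. Hence
\[
r\LL^-\Psi\ge\gamma(1+|w|^2)-\one_O>0
\]
there, which contradicts the definition of solution. So $u\ge\ell\Psi$. At the points in the statement $\Pi\le25$, and thus $\Psi\ge\gamma$.
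\end{proof}

Put $q_r=|y|_r^2+|w|^2/r$ and $\mathcal D_r=\{q_r\le2,\ -r\le t\le0\}$.

\begin{lemma}\label{gu}
For every $\eps>0$ there are $\eta,R>0$, depending only on $\eps,N,\Lambda$, with the following property. Let $u\ge0$ be a solution near $\mathcal D_r$, let $\ell>0$, and let $F$ be the projection onto the variables $(y,t)$ of $\mathcal D_r\cap\{|w|\le R,\ u\ge\ell\}$. If $|F|\le\eta|Z_r|$, then
\[
u(x,0)\le\ell+\eps\max_{\mathcal D_r}u\qquad\text{whenever }q_r(x)\le1 .
\]
\end{lemma}

\begin{proof}
Let $M=\max_{\mathcal D_r}u$, which we may assume positive, and let $0<\tau<1$. Translate time so that the top of $\mathcal D_r$ is at $t=\tau r$, and work in $\mathcal D=\{q_r\le2,\ 0\le t\le\tau r\}$. By \eqref{quad} and \eqref{stable}, $\LL^+(q_r-1)_+^3\le K_1/r$ in $\mathcal D$, with $K_1=K_1(N,\Lambda)$. For small $\eta$, Proposition \ref{upper} gives $\phi(y,t)$ with $0\le\phi\le\tau^2$ and $\LL^+\phi\le-r^{-1}\one_F$ in $\mathcal D$. Take $R=1/\tau$ and
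\[
\Psi=(q_r-1)_+^3+\frac{K_1t}r+\Big(1-\frac t{\tau r}\Big)+\frac\phi\tau+\tau\Pi .
\]
Then $\Psi\ge0$ in $\mathcal D$, and $\Psi\ge1$ where $t=0$ or $q_r=2$. By \eqref{pen},
\[
\tau r\,\LL^+\Psi\le1-\one_F-\tau^2(1+|w|^2),
\]
and the right hand side is negative wherever $u\ge\ell$. So $u-\ell-M\Psi$ has no positive maximum in $\mathcal D$. If $t=\tau r$ and $q_r\le1$, then $\Psi\le(K_1+4)\tau$. It remains to choose $\tau$ small.
\end{proof}

\section{Proof of Theorem \ref{harnack}}

We use the growth lemmas with $k=0$. Assume first \eqref{normal}, $T>10$ and $u(0,10)\le1$. We claim that
\begin{equation}\label{basic}
u(x,5/2)\le K\qquad\text{if }|x|_1\le1/2 .
\end{equation}
Since $(0,10)\in Z_4$, Lemma \ref{gl} applied to $O=Z_1\cap\{u>\ell/2\}$ gives
\[
|Z_1\cap\{u\ge\ell\}|\le K\ell^{-1/\kappa}|Z_1|\qquad\forall\,\ell>0 .
\]
Let $\eta$ correspond to $\eps=1/4$ in Lemma \ref{gu}. Let $H$ be large, and put $r_j=K(2^jH)^{-c}$. With suitable $K$ and $c$, the set $Z_1\cap\{u\ge2^{j-1}H\}$ has measure at most $\eta|Z_{r_j}|$ for all $j\ge0$.

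Suppose that $u(\zeta_0)\ge H$, where $\zeta_0=(x,5/2)$ and $|x|_1\le1/2$. If $u(\zeta_j)\ge2^jH$ and $\zeta_j\circ\mathcal D_{r_j}\subset Z_1$, Lemma \ref{gu} provides $\zeta_{j+1}\in\zeta_j\circ\mathcal D_{r_j}$ with $u(\zeta_{j+1})\ge2^{j+1}H$. For large $H=H(N,\Lambda)$, the sum $\sum r_j^{1/(4N)}$ is small. Then, by \eqref{norms} and \eqref{prod}, all the sets $\zeta_j\circ\mathcal D_{r_j}$ stay in the compact set $\{|x|_1\le3/4,\ 9/4\le t\le5/2\}\subset Z_1$. So $u$ is unbounded on this set, which is impossible. This proves \eqref{basic}.

We translate and rescale \eqref{basic}, with the scale $2(t_0-t)/15$, and apply it to multiples of $u$. By \eqref{norms} and \eqref{CS} we get, for every pair $(Q,B)$,
\begin{equation}\label{step}
u(z)\le Ku(z_0)\qquad\text{if }(t_0-t)\omega\le1/100\ \text{ and }\ d(z_0,z)^2\le c .
\end{equation}

For arbitrary $z$ and $z_0$ we use a Harnack chain along an optimal path, as in \cite{Po}. Let $r=t_0-t$ and
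\[
h(s)=\sigma^TE(s)^TC(r)^{-1}(E(r)x-x_0),\qquad
x(s)=E(-s)\Big(x_0+\int_0^sE(\tau)\sigma h(\tau)\,d\tau\Big).
\]
The curve $z(s)=(x(s),t_0-s)$, $0\le s\le r$, joins $z_0$ to $z$, and $\int_0^r|h|^2=d(z_0,z)^2$. Since
\[
E(\rho)x(s+\rho)-x(s)=\int_0^\rho E(\tau)\sigma h(s+\tau)\,d\tau,
\]
the Cauchy--Schwarz inequality gives $d(z(s),z(s+\rho))^2\le\int_s^{s+\rho}|h|^2$. So $[0,r]$ splits into at most $K(1+\omega r+d(z_0,z)^2)$ intervals, to each of which \eqref{step} applies. Multiplying these inequalities completes the proof.\qed

\section{Proof of Theorem \ref{gauss}}\label{pg}

Let $\mathsf s(B)\le0$. By Theorem \ref{ancient} we may assume $\omega(B)>0$. In suitable coordinates $B=\diag(B_0,B_1)$, where $B_0$ has size $n=n(B)$, $\omega(B_0)=0$ and $\mathsf s(B_1)<0$. We can arrange \eqref{stable} by choosing Lyapunov coordinates for $w$, multiplying $\LL_0$ by a positive constant, and dilating $w$. The growth lemmas are then available at \emph{every} scale. We write $E_0(t)=\exp(-tB_0)$.

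For a solution $v\ge0$, Theorem \ref{harnack} with $t_0-t=1$ gives
\begin{equation}\label{loc}
v(x)\le M_1\exp\big(M_1|x-e^Bx'|^2\big)\,v(x')\qquad\forall\,x,x'\in\R^N,
\end{equation}
where $M_1=M_1(Q,B,\Lambda)$. If $n\le1$, no growth condition is needed.

\begin{lemma}\label{rec}
If $n\le1$, every solution $v$ which is bounded below is constant.
\end{lemma}

\begin{proof}
We first find a smooth $V\ge0$, tending to infinity at infinity, with $\LL^+V<0$ outside a compact set. If $n=0$, take $V=|w|^2$. If $n=1$, then $B_0=0$ and $Q_0$ is a positive number. Take $V=\log\rho$, where $\rho=1+y^2+\theta|w|^2$ and $\theta=Q_0/\Lambda$. For an admissible $A=\sigma a\sigma^T$,
\[
\rho\,\LL_aV\le2A_{11}+\theta(1-|w|^2)-\rho^{-1}\ip{A\nabla\rho,\nabla\rho}.
\]
This is negative for large $|w|$. For bounded $w$ and $|y|\to\infty$, it is at most $-2A_{11}+\theta+o(1)\le-\theta+o(1)$.

For every $\delta>0$, the minimum of $v+\delta V$ is therefore attained in a fixed compact set. Letting $\delta\to0$, we see that $v$ attains its infimum. Now apply \eqref{loc} to $v-\inf v$.
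\end{proof}

From now on $n\ge2$, $\inf v=0$ and $v\le Me^{\eps_0|x|^2}$, with $\eps_0$ to be chosen in Step 2. The letter $M$ denotes constants which may depend on $Q,B,\Lambda$ and $v$. For $y_0\in\R^n$ we shall use the left translate
\[
u(y,w,t):=v(y+E_0(t)y_0,\,w),
\]
which is a solution in $\R^{N+1}$. We have to prove that $v\equiv0$.

\smallskip\noindent\emph{Step 1: polynomial growth in $y$.}
Let $\gamma<1$ be given by Lemma \ref{gl} for $\eta=1$. Put $r_0=1/\gamma$ and
\[
m(r)=\inf\{u:(y,t)\in Z_r,\ |w|^2\le r_0\}.
\]
That lemma gives $m(4r)\ge\gamma m(r)$ for $r\ge r_0$. Theorem \ref{harnack} gives $v(y_0,0)=u(0,0,0)\le Mm(r_0)$, with $M$ independent of $y_0$.

For $t=5r/2$, $y=-E_0(t)y_0$ and $w=0$, the value of $u$ is $v(0)$. By \eqref{norms}, $(y,t)\in Z_r$ as soon as $r\ge M\ip{y_0}^{4N}$. Taking the first such $r$ of the form $4^jr_0$, we get $v(y_0,0)\le M\ip{y_0}^\beta$ for some $\beta>0$. By \eqref{loc} with $x'=(E_0(1)y,0)$,
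\begin{equation}\label{s1}
v(y,w)\le M\ip y^\beta e^{M_1|w|^2}.
\end{equation}

\noindent\emph{Step 2: a smaller exponent in $w$.}
For $s\ge1$ and $t\le0$, let
\[
g=|y|_s^2+se^{-t/s},\qquad V=g+\frac{|w|^2}{16},\qquad\Omega=\{g<2M_1|w|^2\}.
\]
By \eqref{quad} and \eqref{stable},
\[
e^{-V}\LL^+e^V\le\LL^+V+\Lambda\ip{Q\nabla V,\nabla V}\le\frac{Kg}s+\frac1{16}-\frac3{64}|w|^2 .
\]
In $\Omega$ we have $s\le g<2M_1|w|^2$. So we can fix $s=s(Q,B,\Lambda)$ such that $\LL^+e^V<0$ in $\Omega$.

Now choose $\eps_0\in(0,1/32)$ with $4\eps_0|y|^2\le|y|_s^2$ for all $y$. The growth assumption gives
\[
ue^{-V}\le M\exp\Big(-\frac{|y|_s^2}2-\frac{|w|^2}{32}+2\eps_0|E_0(t)y_0|^2-se^{-t/s}\Big).
\]
Since $\|E_0(t)\|$ grows at most polynomially, $ue^{-V}$ tends to zero at infinity in $\{t\le0\}$. Unless $v\equiv0$, it attains a positive maximum, and by the definition of solution it does so outside $\Omega$. There \eqref{s1} gives
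\[
u\le M\ip{y+E_0(t)y_0}^\beta e^{g/2}\le M\ip{y_0}^\beta e^{g},
\]
with $M$ independent of $y_0$. Hence $u\le M\ip{y_0}^\beta e^V$ for all $t\le0$. Taking $y=0$ and $t=0$, we obtain
\begin{equation}\label{s2}
v(y_0,w)\le M\ip{y_0}^\beta e^{|w|^2/16}.
\end{equation}

\noindent\emph{Step 3: polynomial growth in all variables.}
If $\Psi=\ip y^{\beta+1}e^{f(w)}$, then \eqref{stable} gives
\[
\Psi^{-1}\LL^+\Psi\le M_2+\LL^+f+|\nabla f|^2,
\]
with $M_2$ independent of $f$. Fix $j>M_2$, and let $\Psi_1,\Psi_2$ correspond to $f=2j\log|w|$ and $f=|w|^2/8$. The right hand side is then at most $M_2-j+O(|w|^{-2})$ and $M_2+1-|w|^2/16$, respectively. So $\LL^+\Psi_1$ and $\LL^+\Psi_2$ are negative for $|w|\ge R_1$, if $R_1$ is large.

By \eqref{s2}, $v\le M\Psi_1$ for $|w|=R_1$, and $v/\Psi_2\to0$ at infinity. Hence $v-M\Psi_1-\delta\Psi_2$ cannot be positive in $\{|w|\ge R_1\}$, for any $\delta>0$. Letting $\delta\to0$, and using \eqref{s2} for $|w|\le R_1$, we see that $v$ has polynomial growth.

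\smallskip\noindent\emph{Step 4: superlevel sets have density zero.}
Fix $R,\ell>0$, and let
\[
G=\Big\{y:\max_{|w|\le R}v(y,w)>\ell/2\Big\}.
\]
We claim that
\begin{equation}\label{dens}
\frac{|G\cap\{|y|_r^2\le2\}|}{|\{|y|_r<1\}|}\longrightarrow0\qquad\text{as }r\to\infty .
\end{equation}
The map $E_0(1)$ preserves volume. By \eqref{norms}, for $r\ge1$ it sends $\{|y|_r^2\le2\}$ into $\{|y|_{Kr}<1\}$. So, if \eqref{dens} fails, there is $\eta>0$ such that the open set $O=(E_0(1)G\times\R)\cap Z_r$ satisfies $|O|\ge\eta|Z_r|$ for arbitrarily large $r$.

Let $\gamma$ correspond to $\eta$ in Lemma \ref{gl}. By \eqref{loc}, there is $\ell'>0$ with $v(y,w)\ge\ell'$ for all $y\in E_0(1)G$ and $|w|^2\le1/\gamma$. The lemma gives $v\ge\gamma\ell'$ in $\{|y|_{4r}<1,\ |w|^2\le r\}$ for arbitrarily large $r$. These sets exhaust $\R^N$, which contradicts $\inf v=0$.

\smallskip\noindent\emph{Step 5: conclusion.}
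Let $\mu(r)=\max\{v:q_r\le1\}$ and $L=4^N$, so that $q_{Lr}\le q_r/2$. By Step 3 and \eqref{norms}, $\mu(r)\le Mr^{\beta'}$ for $r\ge1$ and some $\beta'>0$. Fix $\ell>0$ and $\eps=L^{-\beta'}/2$. By \eqref{dens}, Lemma \ref{gu} applies to $v$ for all large $r$, and gives
\[
\mu(r)\le\ell+\eps\mu(Lr).
\]
Iterating, we get $\mu(r)\le2\ell+2^{-i}Mr^{\beta'}$ for every $i$. Hence $v\le2\ell$ in $\R^N$. Since $\ell$ is arbitrary, $v\equiv0$.\qed

\section{Proof of Theorem \ref{main}}\label{last}

Theorem \ref{ancient} and Lemma \ref{rec} show that $(iii)$ implies $(i)$, and obviously $(i)$ implies $(ii)$. If $\mathsf s(B)>0$, then $(ii)$ fails for $A\equiv Q$, by the theorem of Priola and Zabczyk. It remains to disprove $(ii)$ when $n(B)\ge2$ and some eigenvalue has negative real part. We may assume $\Lambda\le13/12$. In this section $M$ and $m$ denote positive constants which may depend on all the data.

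\subsection{}
The matrix $B^T$ has an invariant plane with imaginary spectrum. It also has an invariant line or plane corresponding to an eigenvalue, or to a pair of conjugate eigenvalues, with real part $-b<0$. So there is a linear surjection $P:\R^N\to\R^2\times\R^k$, $k\in\{1,2\}$, with $PB=\diag(B_0,B_1)P$, where $B_1+bI$ is skew-symmetric and
\[
B_0=\alpha J,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\ \alpha\in\R,\qquad\text{or}\qquad B_0=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
We replace $B$, $\sigma$ and $Q$ by $\diag(B_0,B_1)$, $P\sigma$ and $PQP^T$. This preserves \eqref{H}. It is enough to find a smooth $\mathcal A$-valued function $a(y,w)$ and a smooth non-constant $v(y,w)$, bounded below, with $\LL_av=0$. Indeed, $v\circ P$ then solves the original equation with the coefficients $a\circ P$.

The solution will be a correction of a product $\varrho(y)h(w)$. The first lemma expresses the transience of the variables $y$, and will control the correction.

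\begin{lemma}\label{trans}
There are $j>0$, a smooth bounded function $G(y)$ and a smooth $\mathcal A$-valued function $a_0(y)$ such that
\[
\LL_{a_0}G\le-m\ip y^{-2j},\qquad\LL^+G\le M\ip y^{-2j}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_0$ consist of the first two rows of $\sigma$, so that $Q_0=\sigma_0\sigma_0^T\ne0$.

Suppose that $B_0=\alpha J$. Put
\[
p=y/\ip y,\qquad H(p)=\sigma_0^T(2pp^T-I)\sigma_0,\qquad a_1(y)=I-\delta H(p),
\]
with $\delta>0$ so small that $a_1\in\mathcal A$. For $G_0=\ip y^{-\gamma}$ we have
\[
f:=\tr(\sigma_0a_1\sigma_0^T\nabla^2G_0)=\gamma\ip y^{-\gamma-2}\big(\tr H-\delta\tr H^2+O(\gamma)\big).
\]
We shall take $\gamma$ small and $j=1+\gamma/2$. If $\alpha=0$, then $Q_0>0$ and we may assume $Q_0=I$. In this case $\tr H\le0$ and $\tr H^2\ge1$, so $G=G_0$ and $a_0=a_1$ will do.

Let $\alpha\ne0$. The mean of $\tr H$ over a circle centred at the origin is $(|p|^2-1)\tr Q_0$. On the unit circle $H$ does not vanish identically, as one sees by taking $p$ parallel to a non-zero column of $\sigma_0$. So the circular means of $\tr H-\delta\tr H^2$ are negative, uniformly for $|p|\le1$. For small $\gamma$, the circular mean $\bar f$ of $f$ therefore satisfies $\bar f\le-m\ip y^{-2j}$. The bounded function
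\[
G_1(y)=-\frac1{2\pi\alpha}\int_0^{2\pi}\theta f(e^{\theta J}y)\,d\theta
\]
satisfies $\ip{B_0y,\nabla G_1}=\bar f-f$ and $|\nabla^2G_1|\le M\ip y^{-2j}$. Put $G(y)=(G_0+\rho^{-2}G_1)(y/\rho)$ and $a_0(y)=a_1(y/\rho)$. Since $\ip{B_0y,\nabla G_0}=0$,
\[
\LL_{a_0}G=\rho^{-2}\bar f(y/\rho)+O\big(\rho^{-4}\ip{y/\rho}^{-2j}\big).
\]
For large $\rho$ this gives the first inequality. The second follows from the first and from $|\nabla^2G|\le M\ip y^{-2j}$.

Finally, let $B_0$ be the Jordan block. Then \eqref{H} forces $(Q_0)_{11}>0$. The matrix $C_0(t)$ associated with $(Q_0,B_0)$ has determinant
\[
D(t)=(Q_0)_{11}^2\,t^4/12+t^2\det Q_0 .
\]
The Gaussian $\Gamma=D^{-1/2}\exp(-\ip{C_0^{-1}y,y}/4)$ solves $\LL_I\Gamma=0$ for $t>0$, see \cite{LP}. At $y=0$ this says that $\tr(Q_0C_0^{-1})=D'/D$. Let $\Phi=D^{1/16}\Gamma^{3/4}$ and $\zeta=\sigma_0^T\nabla\log\Gamma$. Then
\[
\LL_I\Phi=-\Big(\frac3{16}|\zeta|^2+\frac{D'}{16D}\Big)\Phi,\qquad
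\sigma_0^T\nabla^2\Phi\,\sigma_0=\Big(\frac9{16}\zeta\zeta^T-\frac38\sigma_0^TC_0^{-1}\sigma_0\Big)\Phi .
\]
As $\|a-I\|\le1/12$ on $\mathcal A$, we get $\LL^+\Phi\le-D'\Phi/(32D)\le-\Phi/(16t)$. For $t\ge1$ we have $\Phi\le Mt^{-5/4}$ and $\|C_0^{-1}\|\le\tr C_0/D\le M/t$. In particular $\Phi\ge mt^{-5/4}$ for $t\ge\ip y^2$. Hence $G=\int_1^\infty\Phi\,dt$ is smooth and bounded, and
\[
\LL^+G\le-\Phi(y,1)-\int_1^\infty\frac{\Phi}{16t}\,dt\le-m\ip y^{-5/2}.
\]
We take $a_0=I$ and $j=5/4$.
\end{proof}

In the next lemma we write $\Delta_Q=\tr(Q\nabla^2)$.

\begin{lemma}\label{hh}
There is a smooth function $h(w)\ge me^{m|w|^2}$ such that
\[
h+|\sigma^T\nabla h|\le M\Delta_Qh,\qquad|\LL_Ih|\le M\ip w^{-2}h .
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\int_0^\infty e^{tB_1}Q_1e^{tB_1^T}dt>0$, so that $B_1\Sigma+\Sigma B_1^T=-Q_1$. The functions $e_\xi(w)=\exp(\ip{\xi,w}-\ip{\Sigma\xi,\xi})$ satisfy $\LL_Ie_\xi=\ip{B_1^T\xi,\nabla_\xi e_\xi}$. Set $h=\int_{\R^k}\ip\xi^{-k}e_\xi\,d\xi$. Integrating by parts for the first formula, we find
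\[
\LL_Ih=bk\int\ip\xi^{-k-2}e_\xi\,d\xi,\qquad\Delta_Qh=\int\ip{Q_1\xi,\xi}\ip\xi^{-k}e_\xi\,d\xi .
\]
With $\xi_w=\Sigma^{-1}w/2$ we have
\[
e_\xi(w)=e^{\ip{\Sigma^{-1}w,w}/4}\,e^{-\ip{\Sigma(\xi-\xi_w),\xi-\xi_w}} .
\]
Both $\ip\xi/\ip{\xi_w}$ and its reciprocal are at most $2\ip{\xi-\xi_w}$. So $h$ is comparable to $\ip w^{-k}e^{\ip{\Sigma^{-1}w,w}/4}$, and $\LL_Ih$ is comparable to $\ip w^{-2}h$. Since $Q_1\ne0$, the integral of $\ip{Q_1\xi,\xi}$ over $|\xi-\xi_w|\le1$ has a positive lower bound independent of $w$. Hence $\Delta_Qh\ge mh$. Lastly, $|\sigma^T\nabla h|^2\le h\,\Delta_Qh$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{}
We now choose the coefficients. Let $\varrho(y)=(1+|y|_s^2)^{-j}$, with $j$ as in Lemma \ref{trans} and the norm associated with $(Q_0,B_0)$. By \eqref{quad}, as $s\to\infty$,
\[
|\sigma^T\nabla\varrho|+\|\sigma^T\nabla^2\varrho\,\sigma\|+|\ip{Bx,\nabla\varrho}|=O(s^{-1/2})\varrho,
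\]
uniformly in $y$. So, by Lemma \ref{hh}, the function $U=\varrho(y)h(w)$ satisfies
\[
\Delta_QU=\big(1+O(s^{-1/2})\big)\varrho\,\Delta_Qh,\qquad
\LL_IU=O\big(s^{-1/2}+\ip w^{-2}\big)\varrho\,\Delta_Qh .
\]
Fix $s$ and $R$ so large that $\Delta_QU>0$, that
\[
\lambda:=1-\frac{\LL_IU}{\Delta_QU}\in[\Lambda^{-1},\Lambda]\qquad\text{for }|w|\ge R,
\]
and that $\LL^+(\varrho|w|^2)\le\varrho\,(M-b|w|^2)$ everywhere. By construction, $\LL_{\lambda I}U=0$.

The function $\varrho$ is comparable to $\ip y^{-2j}$. Put
\[
\widehat G=G-\inf G+\theta\varrho|w|^2\ge0 .
\]
By Lemma \ref{trans}, $\LL_{a_0}\widehat G\le-m\varrho$ everywhere if $\theta>0$ is small. After increasing $R$, we also have $\LL^+\widehat G\le-m\varrho$ for $|w|\ge R$. Take a smooth $\chi(w)$ with values in $[0,1]$, equal to $1$ for $|w|\le R$ and to $0$ for $|w|\ge2R$. Define
\[
a=\chi a_0+(1-\chi)\lambda I .
\]
This function is smooth and $\mathcal A$-valued. Since $\LL_aU=0$ for $|w|\ge2R$, we have in the whole space
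\begin{equation}\label{fin}
\LL_a\widehat G\le-m\varrho,\qquad|\LL_aU|\le M\varrho .
\end{equation}

\subsection{}
For each integer $i\ge1$, choose $0<\nu_i<1/i$ such that $(\LL_a+\nu_i\Delta)\widehat G\le-m\varrho/2$ in the ball $|x|\le i$. Let $F_i(x)$ solve the uniformly elliptic equation $(\LL_a+\nu_i\Delta)F_i=-\LL_aU$ in this ball, with zero boundary values. By \eqref{fin} and the maximum principle, $|F_i|\le M\widehat G$, with $M$ independent of $i$. A subsequence converges weakly$^*$ in $L^\infty$ on each ball, to a function $F$ with $|F|\le M\widehat G$. Then $v=U+F$ solves $\LL_av=0$ in the sense of distributions.

On functions of $x$ we can write $\LL_a=\sum_l Y_l^2+Y_0$, where the $Y_l$ are the columns of $\sigma a^{1/2}$, and $Y_0-\ip{Bx,\nabla}$ is a smooth combination of the $Y_l$. The $C^\infty$-module spanned by these fields and their iterated brackets contains $\ip{Bx,\nabla}$ and the columns of $\sigma$. So it contains the columns of $B\sigma,B^2\sigma,\dots$, and has full rank by \eqref{H}. By H\"ormander's theorem \cite{Ho}, $v$ is smooth. Finally,
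\[
v\ge\varrho(y)\big(h(w)-M|w|^2\big)-M .
\]
Thus $v$ is bounded below, and $v(0,w)\to\infty$ as $|w|\to\infty$. So $(ii)$ fails, and the proof is complete.\qed

\end{document}
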